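\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\La}{\Lambda}
\newcommand{\h}{\tfrac12}

\begin{document}
\begin{center}
{\Large\bf Antipode Packings from a Torus}\\[1.5\baselineskip]
{\bf Summary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

The theorem behind the antipode construction of Conway and Sloane is deduced
from one fact: a set of small diameter embeds in the torus of a lattice.
Their packings in dimensions 20, 22 and 44--47 are then obtained together
from the shadows of one tetrahedron, and a single signed permutation shows
that all the spheres in Vardy's packing are equivalent.

\section{Introduction}

Conway and Sloane \cite{CS96} introduced the antipode construction, used it to
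recover Vardy's 20-dimensional packing \cite{Va} and to set density records in
dimensions 22 and 44--47, and answered Vardy's question of whether his packing
is transitive on spheres. Chen et al.\ \cite{Ch} have since improved four of
these six densities by the same construction, and Dorofeev, Sun and Wang
\cite{DSW} have applied it in dimension 43. Both papers quote the basic
theorem from \cite{CS96}.

The original proof of that theorem has three parts: the centers fall into the
right number of cosets of a lattice, the distances between them are bounded
below (this is written out in \cite[Prop.~5]{DSW}), and a formula for the
density of a periodic packing applies. We will replace the three by one
injectivity statement. The gain here is modest and is one of structure rather
than length, since the original is already very brief and both proofs rest on
Pythagoras' theorem. More is saved in the consequences. The examples need no
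tables of cross-sections, and transitivity no longer requires extending
symmetries from 20 dimensions to 23 and then to 24.

Our notation and terminology follow \cite{CS93} and \cite{CS96}.

\section{The construction}

We use the idea behind Blichfeldt's principle \cite{Bl} and Delsarte's
code--anticode bound \cite{De}: if the distances within a set are all less than
the minimal distance of a lattice, no two of its points are congruent modulo
that lattice. (An analogy with anticodes is already drawn in \cite{CS96}.)

Let $\La$ be a lattice of minimal norm (squared length) $\mu$ spanning a
Euclidean space $W$. Let $W=U\oplus V$ be an orthogonal decomposition, with
projections $\pi_U,\pi_V$, such that $L=\La\cap V$ spans $V$, and put
$l=\dim V$. Let $S$ be a set of $s$ points of $\pi_U(\La)$ whose squared
distances from each other are at most $\beta$, where $0\le\beta<\mu$. The
\emph{antipodal set} is
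\[
\sA(S)=\{\pi_V(w): w\in\La,\ \pi_U(w)\in S\}=V\cap(\La-S),
\]
both expressions describing the $v\in V$ with $u+v\in\La$ for some $u\in S$.
The \emph{center density} of a packing is the fraction of space it fills,
divided by the volume of the unit ball.

\begin{theorem}[Conway and Sloane]\label{th1}
The balls in $V$ of radius $\rho=\frac12\sqrt{\mu-\beta}$ centered on $\sA(S)$
form a packing, whose center density is
\begin{equation}\label{eq1}
\delta=\frac{s\rho^l}{\sqrt{\det L}}\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $B$ be the open ball of radius $\rho$ about $0$ in $V$. The set $B-S$
consists of $s$ parallel copies of $B$, and the squared distances within it
are less than $4\rho^2+\beta=\mu$, so it maps injectively into the torus
$W/\La$. Since $S\subset V+\La$, the image lies in the subtorus
$(V+\La)/\La=V/L$, which has volume $\sqrt{\det L}$. Lifting these $s$ balls
from $V/L$ to $V$ therefore gives disjoint balls, centered on
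$V\cap(\La-S)=\sA(S)$, that fill the fraction
$s\operatorname{vol}(B)/\sqrt{\det L}$ of $V$.
\end{proof}

The examples of \cite{CS96} can all be treated at once. Recall that $D_n$
consists of the vectors of $\ZZ^n$ with even sum. Its dual $D_4^*$ in four
dimensions contains the regular tetrahedron $T$ of edge 1 with vertices
\[
t_0=(0,0,0,0),\quad t_1=(\h,\h,\h,\h),\quad t_2=(1,0,0,0),\quad
t_3=(\h,\h,-\h,\h).
\]
Up to scale and the order of the coordinates, this is the set used in
\cite{CS96} for Vardy's packing. We project it onto the following subspaces
$U_k\subseteq\RR^4$ of dimension $k$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|l|c|c}
k&U_k&D_4\cap U_k&\text{shadow of }T&s&b\\ \hline
4&\RR^4&D_4&T&4&1\\
3&x_4=0&D_3&0,\ (\h,\h,\pm\h,0),\ (1,0,0,0)&4&1\\
2&x_4=x_1+x_2+x_3=0&A_2&
0,\ (\tfrac23,-\tfrac13,-\tfrac13,0),\ (\tfrac13,\tfrac13,-\tfrac23,0)
&3&\tfrac23\\
1&x_4=x_3=x_1+x_2=0&A_1&0,\ (\h,-\h,0,0)&2&\h
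\end{array}
\]
Here $s$ is the number of points in the shadow and $b$ is its squared diameter.
In each row $s$ is also the determinant of $D_4\cap U_k$. From now on $\RR^4$
denotes the span of the first four coordinates of $\RR^n$.

\begin{theorem}\label{th2}
Let $\La\subset\RR^n$, $n>4$, be a self-dual lattice of minimal norm $2m$ that
contains $\sqrt m\,D_4$. Take $U=U_k$ and $S=\pi_U(T)/\sqrt m$. Then $\sA(S)$
gives an $(n-k)$-dimensional packing of center density
\begin{equation}\label{eq2}
\sqrt{\frac{s}{m^k}}\,\left(\frac m2-\frac b{4m}\right)^{(n-k)/2}.
\end{equation}
\end{theorem}

\begin{proof}
We use the standard fact that if $K=\La\cap U$ spans $U$, then
$\pi_U(\La)=K^*$, $L$ spans $V$, and $\det L=\det K$. To see this, extend a
basis of $K$ to one of $\La$. The dual basis is again a basis of $\La$. Its
last $n-k$ vectors are a basis of $L$ and its first $k$ project to a basis of
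$K^*$, whence $1=\det\La=\det L\cdot\det K^*$.

Any point of $\RR^4$ is within squared distance $7/4$ of $D_4$: round three
coordinates to the nearest integer, and the last to the nearest integer that
makes the sum even. So a vector of $\La\cap\RR^4$ is congruent modulo
$\sqrt m\,D_4$ to one of norm less than $2m$, which must be zero. Hence
$\La\cap\RR^4=\sqrt m\,D_4$, and $K=\sqrt m\,(D_4\cap U)$.

It follows that $\det L=m^ks$. Also $S\subset K^*=\pi_U(\La)$, because
$T\subset D_4^*$. Finally $m$ is a positive integer, being an inner product in
$\sqrt m\,D_4$, so $b/m<2m$. Now put $\mu=2m$ and $\beta=b/m$ in \eqref{eq1}.
\end{proof}

\paragraph{Dimensions 20 and 22.}
The Leech lattice $\La_{24}$ is self-dual of minimal norm 4, and in its usual
coordinates contains $\sqrt2\,D_{24}$ \cite[Chap.~4]{CS93}. With $m=2$ and
$k=4,2$ we get the packings $V_{20}$ and $V_{22}$ of \cite{CS96}, of center
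densities
\[
2^{-31}7^{10}=0.1315\ldots,\qquad 2^{-23}3^{-21/2}11^{11}=0.3325\ldots.
\]
We take from \cite{CS96} the identification of $V_{20}$ with the packing that
Vardy built from codes.

\paragraph{Dimensions 44--47.}
Each of $P_{48p}$ and $P_{48q}$ is self-dual of minimal norm 6, and contains
all vectors of even norm in $3^{-1/2}\{x\in\ZZ^{48}:x\bmod3\in C\}$, for a
certain ternary code $C$ (see \cite[Chaps.~5, 7]{CS93} and \cite{HKO}). The
zero codeword shows that it contains $\sqrt3\,D_{48}$. With $m=3$, formula
\eqref{eq2} gives
\[
\begin{array}{ll}
\delta_{44}=2^{-43}3^{-24}17^{22}=472.7\ldots,&
\delta_{45}=2^{-44}3^{-24}17^{45/2}=974.6\ldots,\\[3pt]
\delta_{46}=3^{-93/2}13^{23}=2719.9\ldots,&
\delta_{47}=2^{-70}3^{-24}35^{47/2}=5788.8\ldots,
\end{array}
\]
where the subscript is the dimension.

\section{The symmetries of Vardy's packing}

To prove transitivity it is enough to exhibit a few symmetries. We need the
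following facts about $\La=\La_{24}$ \cite[Chap.~10]{CS93}. It is preserved by
the 5-transitive group $M_{24}$ of coordinate permutations, and by the sign
changes on the words of the Golay code, a self-dual binary $[24,12,8]$ code.
Since the dual code has no nonzero word of weight at most 4, every pattern on
the first four coordinates occurs in a codeword. So \emph{every signed
permutation of $\RR^4$ extends to an automorphism of $\La$.}

The centers $\pi_V(w)$ with $\pi_U(w)$ equal to a given point of $S$ form a
translate of $L$, which we call the \emph{class} of that point.

\begin{lemma}\label{le1}
Let $g$ be an automorphism of $\La$ preserving $U$, and suppose that
$u\mapsto gu+c$ permutes $S$, where $c\in\pi_U(\La)$. Then some isometry of
$V$ permutes the classes in the same way.
\end{lemma}

\begin{proof}
Choose $z\in\La$ with $\pi_U(z)=c$. The map $w\mapsto gw+z$ permutes $\La$,
and is the product of the given map on $U$ with an isometry of $V$.
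\end{proof}

\begin{theorem}\label{th3}
The symmetry groups of $V_{20}$ and $V_{22}$ are transitive on spheres.
\end{theorem}

\begin{proof}
Translations by $L$ are transitive on each class, so by Lemma~\ref{le1} we need
only permute the shadow of $T$ cyclically, by a signed permutation followed by
a translation through one of its points. The map
\[
x\longmapsto(x_3,-x_2,-x_1,-x_4)+t_1
\]
sends $t_0\to t_1\to t_2\to t_3\to t_0$. The map
$x\mapsto(x_3,x_1,x_2,x_4)+(\frac23,-\frac13,-\frac13,0)$ preserves $U_2$ and
cycles the three points of the shadow there.
\end{proof}

The next statement is part of \cite[Lemma~3]{CS96}, where the proof is omitted.
The number 15360 is Vardy's.

\begin{theorem}\label{th4}
The symmetry group of $V_{20}$ is transitive on ordered pairs of touching
spheres, and every sphere has $15360$ neighbors.
\end{theorem}

\begin{proof}
Two vertices of $T$ are interchanged, and the other two fixed, by the reflection
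in the hyperplane bisecting their edge. Its linear part is either a sign change
or is conjugate by sign changes to
$x\mapsto x-\frac12(\sum x_i)(1,1,1,1)$. The latter map is induced by Conway's
automorphism of $\La$ \cite[Chap.~10]{CS93}, which applies it to all six tetrads
of a sextet and then negates any one tetrad: use the sextet containing the
first four coordinates, and negate another tetrad. By Lemma~\ref{le1}, all
permutations of the four classes occur.

Spheres in the same class do not touch, since $4\rho^2=7/2<4$. So we may move
any touching pair to have centers $0$ and $\pi_V(w)$, where $w\in\La$ begins
$8^{-1/2}(1,1,1,1,\ldots)$. Such spheres touch exactly when $w$ has norm
$7/2+1/2=4$ (cf.\ \cite[Prop.~5]{DSW}). The norm 4 vectors of $\La$ with odd
coordinates are those obtained from $8^{-1/2}(1,\ldots,1,-3,1,\ldots,1)$ by
Golay sign changes \cite[Chap.~10]{CS93}. For $w$, the $-3$ must be in one of
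the last 20 positions, and the codeword must be one of the $2^8$ that vanish on
the first four. These sign changes, together with the pointwise stabilizer of
the first four coordinates in $M_{24}$, fix $U$ pointwise and permute the
$20\cdot2^8$ choices transitively. Each of the three other classes therefore
supplies $5120$ neighbors.
\end{proof}

Conway and Sloane also show that every symmetry of $V_{20}$ comes from
$\La_{24}$, and give the order of the stabilizer of a sphere. We have neither
used nor reproved those two results.

\end{document}
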